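# Nonradial localized solutions of the nonlinear Helmholtz equation for every exponent $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$, every $p>2$ and both signs, we construct nonradial real solutions of $-\Delta u-u=\pm|u|^{p-2}u$ in $\mathbb R^N$ with $|u|+|\nabla u|\asymp|x|^{(1-N)/2}$, and we determine their far fields. Every radial solution with this decay can be deformed along each of its Jacobi fields with finitely many spherical harmonics. Every entire solution of the linear Helmholtz equation is a local limit of rescaled small solutions. This answers a question of Mandel, Montefusco and Pellacci for constant coefficients and for a class of sign-changing ones. It also covers the whole long-range regime $p\le 2N/(N-1)$, including the Kerr, Allen–Cahn and saturable equations in the plane.

## 1. Introduction

We study real solutions of
$$-\Delta u-u=Q(x)f(u)\quad\text{in }\mathbb R^N,\qquad N\ge2. \tag{1.1}$$
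The model case is $f(u)=|u|^{p-2}u$. Throughout, $d=N-1$, $S=S^{N-1}$, and $x=r\omega$ with $\omega\in S$.

Mandel, Montefusco and Pellacci [MMP, Theorem 1.2] showed that for constant $Q$ and every $p>2$ there is a continuum of radial solutions with $|u|+|u'|\asymp r^{-d/2}$. They conjectured that nonradial solutions in $L^p$ exist for all $p>\frac{2N}{N-1}$, whatever the sign of $Q$.

### Previous results

For coefficients $Q$ that do not decay, the main nonradial results are the following.

- Gutiérrez [G] found small complex solutions for $p=4$ and $N=3,4$.
- The dual variational method of Evéquoz and Weth [EW2, E, MMP] requires $p\ge\frac{2(N+1)}{N-1}$.
- Mandel [M] found small real solutions for any $Q\in L^\infty$ when $p>2+\frac{4N}{N^2-1}$. He obtained the bound $|u|\le Cr^{-d/2}$ when $p>\frac{3N-1}{N-1}$. In the plane these conditions read $p>14/3$ and $p>5$.
- Gell-Redman, Hassell, Shapiro and Zhang [GHSZ] obtained pointwise far fields for polynomial nonlinearities with $(p-2)d>4$.
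- Enciso and Peralta-Salas [EP] built small Allen–Cahn solutions from Helmholtz waves in higher dimensions.

Lower exponents have been reached when $Q$ vanishes at infinity in some sense [EW1, M, WY, CEW].

If $u$ has size $r^{-d/2}$, the potential $|u|^{p-2}$ has size $r^{-\gamma}$, where
$$\gamma=(p-2)d/2 .$$
Mandel's condition says that this potential lies in $L^{(N+1)/2}$, which is the limit of the $L^q$ resolvent estimates. The conjectured range is the short-range case $\gamma>1$. For $\gamma\le1$ the radial solutions are not asymptotic to linear waves. In that range, which contains the planar cubic equation, I know of no earlier real nonradial localized solution for constant $Q\ne0$, apart from translates of radial ones.

### Results

We assume:

**(F)** $f\in C^1(\mathbb R)$, and $f(t)=t\,H(t,|t|^\alpha)$ for small $|t|$, where $\alpha>0$ and $H$ is real-analytic near $0\in\mathbb R^2$ with $H(0)=0$.

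**(Q)** $Q\in L^\infty(\mathbb R^N)$, and $Q(r\omega)=Q_\infty(\omega)$ for large $r$, where $Q_\infty$ is real-analytic on $S$.

There is no sign or growth condition. Condition (F) holds for all powers $p>2$ and for all analytic $f$ with $f(0)=f'(0)=0$. After a rescaling of $x$, it covers the three model nonlinearities of [MMP]. Solutions lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, and they are classical when $Q$ is constant.

We call a solution a *spherical wave* if, for some $\eta>0$ and all large $r$,
$$r^{d/2}u=\big(A(\omega)+O(r^{-\eta})\big)\cos\Theta,\qquad r^{d/2}\nabla_xu=-A(\omega)\sin\Theta\;\omega+O(r^{-\eta}). \tag{1.2}$$
Here the amplitude $A\in C^\infty(S)$ is positive, and the phase $\Theta\in C^1$ satisfies $\nabla_x\Theta=\omega+O(r^{-\eta})$.

A spherical wave satisfies $|u|+|\nabla_xu|\asymp r^{-d/2}$ for large $r$, and it changes sign infinitely often on every ray from the origin. It lies in $L^q$ exactly when $q>\frac{2N}{N-1}$. Since $A^2=\lim r^d(u^2+|\nabla_xu|^2)$, it is not radial about any point if $A$ is nonconstant.

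For $h:S\to\mathbb C$ with $h(-\omega)=\overline{h(\omega)}$, let $E_h(x)=\int_Se^{ix\cdot\xi}h(\xi)\,d\xi$. This is a real solution of $\Delta E_h+E_h=0$.

**Theorem 1.** *Assume (F) and (Q). Let $h$ be a polynomial with $h(-\omega)=\overline{h(\omega)}$ and without zeros on $S$. For all small $\varepsilon>0$, equation (1.1) has a spherical wave $u_\varepsilon$ with $|u_\varepsilon|\le C\varepsilon(1+r)^{-d/2}$. As $\varepsilon\to0$,*
$$u_\varepsilon/\varepsilon\to E_h\ \text{ in }C^1_{\rm loc}(\mathbb R^N),\qquad A_\varepsilon/\varepsilon\to2(2\pi)^{d/2}|h|\ \text{ in }C^\infty(S).$$
*Moreover, every real entire solution of $\Delta E+E=0$ is a $C^1_{\rm loc}$ limit of $u_j/\varepsilon_j$, where $\varepsilon_j\to0$ and the $u_j$ are spherical waves.*

The second theorem has no smallness condition on the underlying radial solution. When (F) holds, it applies to every nontrivial solution in [MMP, Theorem 1.2].

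**Theorem 2.** *Assume (F) and let $Q$ be constant. Let $U$ be a radial solution of (1.1) with $|U|+|U'|\asymp r^{-d/2}$ for large $r$. Let $z$ be an entire solution of $\Delta z+z+Qf'(U)z=0$ involving finitely many spherical harmonics. Then for small $|t|$ there are spherical waves $u_t$ with*
$$u_t=U+tz+o(t)\ \text{ in }C^1_{\rm loc}(\mathbb R^N),\qquad |u_t|\le C(1+r)^{-d/2}.$$
*If $z$ has a nonzero component of degree at least $2$, then for small $t\ne0$ the solution $u_t$ is not radial about any point.*

There is such a $z=y(r)Y(\omega)$ for every spherical harmonic $Y$, so the space of deformations is infinite-dimensional.

**Theorem 3.** *Let $f(u)=|u|^{p-2}u$, and let $m_p$ be the mean value of $|\cos|^p$. The solutions constructed in Theorems 1 and 2 satisfy*
$$\Theta=r+m_p\,Q_\infty(\omega)A(\omega)^{p-2}\int_1^rt^{-\gamma}\,dt+R(r,\omega).$$
*If $\gamma\ge1$, then $R$ converges uniformly as $r\to\infty$. If $\gamma<1$, then $R=o(r^{1-\gamma})$.*

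For example, $\Delta u+u\pm u^3=0$ has nonradial solutions in $\mathbb R^2$ with
$$u=r^{-1/2}A(\omega)\cos\!\big(r\pm\tfrac38A(\omega)^2\log r+\vartheta(\omega)\big)+o(r^{-1/2}).$$

Theorem 1 proves the conjecture of [MMP] for all $Q$ satisfying (Q). We do not settle it for nonconstant periodic $Q$ or for arbitrary bounded $Q$. For pointwise decay, some hypothesis on $Q$ is necessary: for arbitrary bounded $Q$, Mandel's threshold cannot be lowered.

**Proposition 4.** *Let $\frac{2N}{N-1}<p<\frac{3N-1}{N-1}$ and $f(u)=|u|^{p-2}u$. There is $Q\in L^\infty(\mathbb R^N)$ for which (1.1) has no nontrivial solution with $|u|\le C(1+r)^{-d/2}$.*

### Method

Near infinity we use the phase of the solution as an independent variable. This combines the Prüfer transformation with a partial hodograph transform, as used in [KN]. It straightens the nodal set, and $|u|^{p-2}u$ becomes an analytic function of the new unknown.

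We solve the transformed equation in an algebra with Gevrey weights that decrease in $r$. Such weights appear in long-range scattering for evolution equations [GV]. Nonvanishing profiles are used in [CN], and logarithmic amplitudes with analytic Wiener algebras in [SW].

Our equation is elliptic, and each spherical harmonic has a turning point. The main device is to keep the weight constant until just before the turning point. This gives a linear estimate that loses only an arbitrarily small power of $r$. An approximate reflection symmetry, built into the algebra, controls the nonintegrable oscillating terms. Finally we glue to the interior by Runge approximation.

## 2. The phase as an independent variable

Put $f_\varepsilon(t)=f(\varepsilon t)/\varepsilon$ for $0<\varepsilon\le1$, and $f_0=0$. If $u$ solves
$$\Delta u+u+Qf_\varepsilon(u)=0, \tag{2.1}$$
then $\varepsilon u$ solves (1.1). Where $r$ is large and $u$ is small, the equation for $w=r^{d/2}u$ is
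$$w_{rr}+r^{-2}\Delta_Sw+(1+V)w=0,\qquad V=Q_\infty H(\varepsilon u,\varepsilon^\alpha|u|^\alpha)-\frac{d(d-2)}{4r^2}. \tag{2.2}$$

From now on $\nabla$ denotes the gradient on $S$. For a function $v(s,\omega)$ on $[s_0,\infty)\times S$, set
$$a=v\cos s-v_s\sin s,\qquad \phi=v\sin s+v_s\cos s,\qquad K=v_{ss}+v .$$
Then
$$v=a\cos s+\phi\sin s,\qquad a_s=-K\sin s,\qquad\phi_s=K\cos s. \tag{2.3}$$
Suppose that $v\in C^2([s_0,\infty);C^\infty(S))$ and $1+\phi_s>0$. We say that $v$ *represents* the function $w$, and also $u=r^{-d/2}w$, defined by
$$r=s+\phi(s,\omega),\qquad w(r,\omega)=e^{a(s,\omega)}\cos s. \tag{2.4}$$

**Lemma 5.** *The function $w$ is $C^2$, with $w_r=-e^a\sin s$ and $\nabla w=e^a\nabla v$. It solves (2.2) if and only if*
$$\mathcal Lv:=v_{ss}+v+s^{-2}\Delta_Sv=\mathcal N_\varepsilon(v):=\frac{B^2\cos s}{1-B\cos s}+B+s^{-2}\Delta_Sv, \tag{2.5}$$
*where*
$$B=-\frac{\Delta_Sv+(|\nabla a|^2-|\nabla\phi|^2+r^2V)\cos s+2\nabla a\cdot\nabla\phi\,\sin s}{r^2+|\nabla\phi|^2}. \tag{2.6}$$

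*Proof.* We have $r_s=1+K\cos s$ and $\partial_r=r_s^{-1}\partial_s$. The angular gradient at fixed $r$ is $\nabla-r_s^{-1}\nabla\phi\,\partial_s$. Since $\partial_s(e^a\cos s)=-r_se^a\sin s$, we obtain the stated first derivatives, and they are $C^1$.

Differentiating again, with $\tilde B=K/(1+K\cos s)$, gives $w_{rr}+w=e^a\tilde B$ and
$$\Delta_Sw=e^a\big[\Delta_Sv+|\nabla a|^2\cos s+2\nabla a\cdot\nabla\phi\,\sin s+|\nabla\phi|^2(\tilde B-\cos s)\big].$$
So (2.2) says that $\tilde B=B$. This means $K=B/(1-B\cos s)$, which is (2.5). ∎

Conversely, suppose that $w-iw_r=e^{a+i\Theta}$ with $\Theta_r>0$. Take $s=\Theta$ as a variable and set $\phi=r-s$. The chain rule gives $a_s\cos s+\phi_s\sin s=0$, so (2.4) holds for $v=a\cos s+\phi\sin s$.

The arguments of $H$ in (2.6) are given by
$$u=s^{-d/2}(1+\phi/s)^{-d/2}e^a\cos s,\qquad |u|^\alpha=s^{-\alpha d/2}(1+\phi/s)^{-\alpha d/2}e^{\alpha a}|\cos s|^\alpha. \tag{2.7}$$
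Both are analytic in $(a,\phi)$.

## 3. Function spaces and the nonlinear estimate

Fix
$$\eta=\tfrac14\min(\alpha,1),\qquad\kappa=\eta/5 .$$
In Sections 3 and 4, constants are independent of $s_0\ge1$ and of the degree $\ell$.

Let $P_\ell$ be the projection onto the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$. On this space $-\Delta_S=\nu_\ell^2$, where $\nu_\ell=\sqrt{\ell(\ell+N-2)}$. Define
$$\lambda_\ell=1+\nu_\ell,\qquad\sigma_\ell=\nu_\ell-\nu_\ell^{1-3\kappa},$$
$$\Sigma_\ell(s)=\frac{\lambda_\ell}{\max(s,\sigma_\ell)^{\kappa}},\qquad W_\ell(s)=\lambda_\ell^N\,e^{\sqrt\ell+\Sigma_\ell(s)}.$$
The point $\sigma_\ell$ lies just before the turning point $s=\nu_\ell$ of $\mathcal L$. The sequence $\sigma_\ell$ is nondecreasing, and
$$\Sigma_\ell\le C\lambda_\ell^{1-\kappa},\qquad|\Sigma_\ell'|\le C,\qquad\Sigma_j\le\Sigma_\ell+\Sigma_m+C\quad\text{if }j\le\ell+m. \tag{3.1}$$
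The first two bounds follow from $\max(1,\sigma_\ell)\ge c\lambda_\ell$. For the third, take $m\le\ell$. If $j\ge\ell$, use $\lambda_j\le\lambda_\ell+\lambda_m$ and $\sigma_j\ge\sigma_\ell\ge\sigma_m$. If $j<\ell$, use that $\Sigma_j=\min(\lambda_js^{-\kappa},\lambda_j\sigma_j^{-\kappa})$ is nondecreasing in $j$ for large $j$, and that $\Sigma_j$ is bounded for the remaining $j$.

Set
$$\|F\|=\sum_{\ell\ge0}\ \sup_{s\ge s_0}W_\ell(s)\,\|P_\ell F(s)\|_{L^2(S)} .$$
This norm controls $\sup_s\|F(s)\|_{C^m(S)}$ for every $m$. A function that is holomorphic and bounded on a fixed complex neighbourhood of $S$ has exponentially decaying components $P_\ell F$. By (3.1), a uniformly bounded family $F(s)$ of such functions therefore has finite norm.

Let $\Lambda$ and $\rho$ act on $\mathcal H_\ell$ as multiplication by $\lambda_\ell$ and by $\rho_\ell(s)=\min(\lambda_\ell,s^{1-\eta})$. Let $s^*=2\pi\lceil s/\pi\rceil-s$ be the reflection of $s$ in the next multiple of $\pi$, and put
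$$\delta F(s)=F(s^*)-F(s).$$
Note that $\cos s^*=\cos s$ and $\sin s^*=-\sin s$. Pairing $t$ with $t^*$ on full periods gives
$$\Big|\int_{s_1}^{s_2}F(t)\sin t\,dt\Big|\le\int_{s_1}^{s_2}|\delta F|\,dt+3\pi\sup_{[s_1,s_2]}|F|. \tag{3.2}$$
The last term can be omitted if $s_2=s_1^*$.

We use four Banach spaces of continuous functions, with norms
$$\|F\|_{\mathcal A}=\|\rho F\|+\|s^{1-\eta}\delta F\|,\qquad\|F\|_Y=\|s^{2\eta}F\|_{\mathcal A},$$
$$\|v\|_X=\|\Lambda a\|+\|a\|_{\mathcal A}+\|s^{\eta-1}\Lambda\phi\|_{\mathcal A}+\|s^{-1}\Lambda^2v\|,$$
$$\|\zeta\|_Z=\sum_\ell\lambda_\ell^2\,W_\ell(s_0)\|P_\ell\zeta\|_{L^2(S)}.$$
In $X$ we also require $v_s$ to be continuous. The space $Z$ consists of functions on $S$, and the trace $v\mapsto v(s_0)$ is bounded from $X$ to $Z$. We also have $\|s^{1+\eta}\delta F\|\le C\|F\|_Y$.

**Lemma 6.** *We have*
$$\|FG\|_{\mathcal A}\le C\|F\|_{\mathcal A}\|G\|_{\mathcal A},\qquad\|s^{\eta-1}F\|_{\mathcal A}\le C\|F\|,\qquad\|s^{-\beta}\|_{\mathcal A}\le C_\beta s_0^{-\beta}\quad(\beta\ge0).$$
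*The functions $\cos s$, $|\cos s|^\alpha$ and $Q_\infty$ are bounded in $\mathcal A$.*

*Proof.* Let $F_\ell\in\mathcal H_\ell$ and $G_m\in\mathcal H_m$ with $m\le\ell$. Their product has components only in the degrees $j\in[\ell-m,\ell+m]$. Each component has $L^2$ norm at most
$$\|F_\ell\|_2\|G_m\|_\infty\le C\lambda_m^{(N-2)/2}\|F_\ell\|_2\|G_m\|_2 .$$
For these $j$ we have $\rho_j\le2\rho_\ell$, and $W_j\le C\lambda_m^{-N}W_\ell W_m$ by (3.1). Summing over $j,\ell,m$ gives $\|FG\|\le C\|F\|\|G\|$ and $\|\rho(FG)\|\le C\|\rho F\|\|\rho G\|$. The first claim now follows from $\delta(FG)=F\,\delta G+G\,\delta F+\delta F\,\delta G$.

The second claim follows from $\rho_\ell\le s^{1-\eta}$ and $W_\ell(s)\asymp W_\ell(s^*)$. The rest is immediate from the definitions. ∎

**Lemma 7.** *For each $M$ there is $C_M$ such that, for all large $s_0$ and all $\varepsilon\in[0,1]$, the map $\mathcal N_\varepsilon$ is analytic from $\{\|v\|_X<M\}$ to $Y$, and*
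$$\|\mathcal N_\varepsilon(v)\|_Y+\|D\mathcal N_\varepsilon(v)\|_{X\to Y}\le C_M .$$
*Both $\mathcal N_\varepsilon(v)$ and $D\mathcal N_\varepsilon(v)$ are continuous in $(v,\varepsilon)$.*

*Proof.* Allow complex $v$ with $\|v\|_X<2M$, and replace $\varepsilon,\varepsilon^\alpha$ by independent complex parameters of modulus less than $2$. Write $O_\beta$ for a quantity $F$ with $\|s^\beta F\|_{\mathcal A}\le C_M$. By Lemma 6, $O_\beta O_{\beta'}=O_{\beta+\beta'}$. For $\beta>0$ and large $s_0$, a quantity $O_\beta$ is small in $\mathcal A$, so it can be substituted into convergent power series.

The rotation fields $\Omega=x_i\partial_j-x_j\partial_i$ ($i<j$) preserve $\mathcal H_\ell$ and have norm at most $\lambda_\ell$ there. Also $\nabla F\cdot\nabla G=\sum_\Omega\Omega F\,\Omega G$. By the definition of $X$ and Lemma 6, we have $a=O_0$, and each of
$$\phi/s,\qquad\Omega\phi/s,\qquad\Omega a/s,\qquad(\sin s)\,\Omega a/s,\qquad s^{-2}\Delta_Sv$$
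is $O_\eta$. By (2.7), $u$ and $|u|^\alpha$ are $O_{2\eta}$. Since $H(0)=0$, so is $V$.

Divide the numerator and the denominator in (2.6) by $s^2$. This gives
$$B=-\frac{s^{-2}\Delta_Sv+O_{2\eta}}{1+O_\eta}.$$
Hence $B=O_\eta$ and $B+s^{-2}\Delta_Sv=O_{2\eta}$. Therefore $\mathcal N_\varepsilon(v)=O_{2\eta}$. All the operations used are holomorphic, so Cauchy's estimates give the remaining claims. ∎

## 4. The linear estimate

**Proposition 8.** *For large $s_0$ there are bounded linear maps $\mathcal G:Y\to X$ and $\mathcal P:Z\to X$, commuting with every $P_\ell$, such that $v=\mathcal GF+\mathcal P\zeta$ satisfies*
$$\mathcal Lv=F,\qquad v(s_0)=\zeta,\qquad\|v\|_X\le Cs_0^{-\kappa}\big(\|F\|_Y+s_0\|\zeta\|_Z\big).$$

*Proof.* The norms are sums over $\ell$, so we work in one space $\mathcal H_\ell$ and drop the index. Write $|\cdot|$ for the $L^2(S)$ norm, and put
$$\mu=e^{-\Sigma},\qquad q=\frac{\nu^2}{s^2}-1,\qquad t_1=\max(s_0,\sigma),\qquad t_2=\max\big(s_0,\lambda^{1/(1-\eta)}\big).$$
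The function $\mu$ is constant for $s\le\sigma$. For $s>\sigma$ it satisfies $\mu'=\tau\mu$, where $\tau=\kappa\lambda s^{-1-\kappa}$.

Define $v$ by
$$v''=qv+F,\qquad v(s_0)=\zeta,\qquad v'(t_1)=0.$$
If $t_1=s_0$, this is a Cauchy problem. Otherwise $q>0$ on $[s_0,t_1]$, and it is again uniquely solvable. By homogeneity we may assume
$$|F|\le s^{-2\eta}\rho^{-1}\mu,\qquad|\delta F|\le s^{-1-\eta}\mu,\qquad|\zeta|\le s_0^{-1}\lambda^{-2}\mu(s_0).$$
It then suffices to prove
$$\lambda|a|+\rho\lambda s^{\eta-1}|\phi|+\lambda^2s^{-1}|v|+s^{1-\eta}|\delta a|+\lambda|\delta\phi|\le Cs_0^{-\kappa}\mu. \tag{4.1}$$
For $s_0\le s<t_2$ we have $\rho=s^{1-\eta}$, so $|F|\le s^{-1-5\kappa}\mu$ there.

*Step 1: the interval $[s_0,t_1]$, when $t_1>s_0$.* Here $q\ge c\lambda^2s^{-2-3\kappa}$. This is clear for $s\le\nu/2$, and otherwise it follows from $\nu-s\ge\nu^{1-3\kappa}$.

The function $b=C\lambda^{-2}s^{1-2\kappa}\mu$ is increasing and concave. For large $C$ it satisfies $-b''+qb\ge|F|$ and $b(s_0)\ge|\zeta|$. Applying the maximum principle to $\langle v,e\rangle$, for unit vectors $e\in\mathcal H_\ell$, gives $|v|\le b$. The equation then gives $|v''|\le Cs^{-1-2\kappa}\mu$.

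To bound $v'(s)$, use Taylor's formula on $[s,s+s/\lambda]$, or use $v'(t_1)=0$ if that interval contains $t_1$. We obtain
$$\lambda^2s^{-1}|v|+\lambda|v'|\le Cs^{-2\kappa}\mu\quad\text{on }[s_0,t_1]. \tag{4.2}$$

*Step 2: the interval $[t_1,t_2]$, when $t_2>t_1$.* Now $\lambda\ge s_0^{1/2}$ is large, $s\ge\lambda/2$, and $q\le C\lambda^{-3\kappa}$. Put
$$n=\max(-q,\lambda^{-3\kappa})^{1/2},\qquad\mathcal E=\big(|v|^2+|v'|^2/n^2\big)^{1/2}.$$
Since $n$ is nondecreasing, we have almost everywhere
$$\mathcal E'\le\frac{n^2+q}{n}\,\mathcal E+\frac{|F|}n .$$
The coefficient $(n^2+q)/n$ vanishes for $s\ge2\lambda$. For $s\le2\lambda$ it is at most $C\lambda^{-3\kappa/2}$, while $\tau\ge c\lambda^{-\kappa}$. So it is always at most $\tau/2$. Also
$$|F|/n\le\lambda^{3\kappa/2}s^{-1-5\kappa}\mu\le C\lambda^{-1-2\kappa}\tau\mu.$$
Therefore
$$(\mathcal E/\mu)'\le\tau\big(C\lambda^{-1-2\kappa}-\tfrac12\mathcal E/\mu\big).$$
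At $t_1$ we have $\mathcal E/\mu\le C\lambda^{-1-2\kappa}$, by (4.2) or by the bound on $\zeta$. The differential inequality propagates a bound of this form to $[t_1,t_2]$.

Since $n\le1$ and $\lambda^{-2\kappa}\le s_0^{-\kappa}$, Steps 1 and 2 give
$$\lambda(|a|+|\phi|)+\lambda^2s^{-1}|v|\le Cs_0^{-\kappa}\mu\quad\text{on }[s_0,t_2]. \tag{4.3}$$
If $t_2=s_0$, then (4.3) follows directly from the initial data.

*Step 3: $s\ge t_2$.* Here $\rho=\lambda\le s^{1-\eta}$. For $T>t_2$ let
$$J=\sup_{[t_2,T]}\big(\lambda|a|+\lambda^2s^{\eta-1}|\phi|\big)/\mu .$$
We have $K=F+\nu^2s^{-2}v$, and on $[t_2,T]$
$$\lambda^2s^{-2}|v|\le Js^{-1-\eta}\mu,\qquad|K|\le(1+J)\lambda^{-1}s^{-2\eta}\mu. \tag{4.4}$$
From $\mu'=\tau\mu$ we get
$$\int_{t_2}^st^{-1-\kappa}\mu(t)\,dt\le\frac{\mu(s)}{\kappa\lambda}.$$
Integrating $\phi'=K\cos s$ therefore gives
$$\lambda^2s^{\eta-1}|\phi(s)-\phi(t_2)|\le C(1+J)s^{\kappa-\eta}\mu(s).$$
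Next integrate $a'=-K\sin s$, using (3.2) for the term $F\sin s$:
$$\lambda|a(s)-a(t_2)|\le(1+J)\lambda\int_{t_2}^st^{-1-\eta}\mu\,dt+3\pi s_0^{-2\eta}\mu(s)\le C(1+J)s_0^{\kappa-\eta}\mu(s).$$
With (4.3), this yields $J\le Cs_0^{-\kappa}+C(1+J)s_0^{-4\kappa}$. Hence $J\le Cs_0^{-\kappa}$, uniformly in $T$. The first three terms of (4.1) are now bounded for all $s\ge s_0$.

*Step 4: the differences.* Recall that $\mu(t)\asymp\mu(s)$ for $t\in[s,s^*]$. For $s\ge t_2$, (4.4) gives $\lambda|\delta\phi|\le Cs^{-2\eta}\mu$. Using (4.4) and (3.2) with $s_2=s_1^*$ gives $|\delta a|\le Cs^{-1-\eta}\mu$.

For $s_0\le s<t_2$ we have $s^{1-\eta}\le\lambda$. In this case $t_2^{1-\eta}=\lambda$, so Step 3 extends (4.3) to $[s_0,t_2+2\pi]$. The triangle inequality then bounds both differences. This proves (4.1). ∎

## 5. Solutions near infinity

We prove Theorems 1 and 2 together, by perturbing a solution $u_*$ of (2.1) with parameter $\varepsilon_*$.

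- **Case I:** $\varepsilon_*=0$ and $u_*=E_h$.
- **Case II:** $\varepsilon_*=1$ and $u_*=U$.

In both cases the linearized operator $L_*=\Delta+1+Qf_{\varepsilon_*}'(u_*)$ is rotation invariant. Let $\mathcal Z$ be the space of real solutions of $L_*z=0$ in $\mathbb R^N\setminus\{0\}$ that involve finitely many spherical harmonics.

**Lemma 9.** *For large $s_0$, $u_*$ is represented by some $v_*\in X$ with $\|v_*\|_X<M$, where $M$ is independent of $s_0$. In Case I, for each $z\in\mathcal Z$ and small $|t|$, the function $u_*+tz$ is represented by $v_t\in X$, where $v_0=v_*$ and $t\mapsto v_t$ is differentiable.*

*Proof. Case I.* Let $w=r^{d/2}(E_h+tz)$. The asymptotics of Hankel functions give
$$w\mp iw_r=e^{\pm ir}\big(h_\pm(\omega)+t\,g_\pm(\omega)+O(1/r)\big).$$
Here $h_\pm$ and $g_\pm$ are polynomials, $h_+=2(2\pi)^{d/2}e^{-id\pi/4}h$, and $h_-=\overline{h_+}$ on $S$. The expansion is uniform and holomorphic for large $\operatorname{Re}r$, for $|\operatorname{Im}r|<1$, for $\omega$ in a complex neighbourhood of $S$, and for small complex $t$.

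The function $h$ has a continuous logarithm on $S$. For $N\ge3$ this holds because $S$ is simply connected. For $N=2$ the relation $h(-\omega)=\overline{h(\omega)}$ forces the winding number to vanish. After shrinking the neighbourhood, we can therefore write $w\mp iw_r=e^{a\pm i\Theta}$, with
$$a=a_\infty(\omega,t)+O(1/r),\qquad\Theta=r-\phi_\infty(\omega,t)+O(1/r),\qquad|\operatorname{Im}\phi_\infty|<\tfrac12 .$$
Solve $\Theta=s$ for $r$ by the contraction principle. This gives $(a,\phi)=(a_\infty,\phi_\infty)+O(1/s)$, uniformly and holomorphically in $(\omega,t)$. The required lower bound on $s$ does not depend on $z$, provided $|t|$ is small depending on $z$.

These bounds control $\|v_t\|_X$ independently of $s_0$. By Cauchy's estimates, the second-order Taylor remainder in $t$ obeys the same bounds with a factor $O(t^2)$. This gives differentiability in $X$.

*Case II.* For $w=r^{d/2}U$ we have $w^2+w_r^2\asymp1$ and $\Theta_r=1+V\cos^2\Theta=1+O(r^{-2\eta})$. Hence $a=O(1)$, $\phi_s=O(s^{-2\eta})$ and $\phi=O(s^{1-2\eta})$. It remains to bound $\delta a$.

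Regard $V$ as a function of $(r,w)$, and put $\Phi(r,w)=2\int_0^wV(r,t)\,t\,dt$. For bounded $w$ we have $\Phi_w=O(r^{-2\eta})$ and $\Phi_r=O(r^{-1-2\eta})$. The energy
$$w_r^2+w^2+\Phi(r,w)=e^{2a}+\Phi(r,e^a\cos s)$$
has $r$-derivative $\Phi_r$. Compare its values at $s$ and $s^*$, using $\cos s^*=\cos s$. This gives $|\delta a|\le Cs^{-2\eta}|\delta a|+Cs^{-1-2\eta}$, so $\delta a=O(s^{-1-2\eta})$. ∎

Now fix a large $s_0\in2\pi\mathbb N$. By Lemma 7 and Proposition 8 we may assume $\|\mathcal G\,D\mathcal N_\varepsilon(v)\|\le\frac12$ whenever $\|v\|_X<M$. Let
$$X_0=\{k\in X:\mathcal Lk=0\},\qquad k_*=v_*-\mathcal G\mathcal N_{\varepsilon_*}(v_*)\in X_0 .$$
For $(k,\varepsilon)\in X_0\times[0,1]$ near $(k_*,\varepsilon_*)$, the equation
$$v=k+\mathcal G\mathcal N_\varepsilon(v) \tag{5.1}$$
has a unique solution $v(k,\varepsilon)$ near $v_*$, and it is $C^1$. Here and below, "$C^1$" for a map depending on $\varepsilon$ means that the map and its derivative in the other variables are jointly continuous.

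The function $v$ solves (2.5), so it lies in $C^2([s_0,\infty);C^\infty(S))$. It satisfies $v(s_0)=k(s_0)$. Moreover $|K|+|\phi|/s\le C_Ms^{-\eta}$ and $|a|\le C_M$. As $s_0$ is large, $v$ represents a solution $u^e(k,\varepsilon)$ of (2.1) on the region
$$r\ge r^e(\omega):=s_0+\phi(s_0,\omega).$$

**Lemma 10.** *The function $u^e$ satisfies (1.2). For a pure power and $\varepsilon>0$, the function $\varepsilon u^e$ satisfies the conclusion of Theorem 3.*

*Proof.* All bounds below hold in every $C^m(S)$. We have $K=\mathcal N_\varepsilon(v)-s^{-2}\Delta_Sv$, with
$$\mathcal N_\varepsilon(v)=O(s^{-2\eta}),\qquad\delta\mathcal N_\varepsilon(v)=O(s^{-1-\eta}),\qquad s^{-2}\Delta_Sv=O(s^{-1-\eta}).$$
By (2.3) and (3.2), $a=a_\infty(\omega)+O(s^{-\eta})$. Also $\phi=O(s^{1-\eta})$ and $\phi_s=O(s^{-2\eta})$. Lemma 5 now gives (1.2), with $A=e^{a_\infty}$ and $\Theta=s$.

For a pure power take $\alpha=p-2$, and put $\gamma_1=\min(\gamma,1)$. Suppose that $\phi=O(s^{1-\beta})$ with $0<\beta<\gamma_1$; this holds for $\beta=\eta$. Then (2.6) gives
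$$\phi_s=-V\cos^2s+O(s^{-2\beta}),\qquad V=O(s^{-\gamma_1}).$$
So $\beta$ can be replaced by any positive number below $\min(2\beta,\gamma_1)$. After finitely many steps, every $\beta\in(0,\gamma_1)$ is admissible. The amplitude of $\varepsilon u^e$ is $A=\varepsilon e^{a_\infty}$, and we obtain
$$\phi_s=-Q_\infty A^{p-2}s^{-\gamma}|\cos s|^p+O(s^{-\gamma_1-\eta'})$$
for some $\eta'>0$. The integral $\int^\infty s^{-\gamma}(|\cos s|^p-m_p)\,ds$ converges. The claim follows by integration, using $\Theta=r-\phi$ and $\int_s^rt^{-\gamma}dt=O(s^{1-\gamma-\eta})$. ∎

### The linearization

For $\dot k\in X_0$, let $\dot v=(I-\mathcal GD\mathcal N_{\varepsilon_*}(v_*))^{-1}\dot k$ be the derivative of $v$ at the base point. By (2.5), $(a,\phi)$ is a $C^1$ function of $k$ with values in $C^1([s_0,T]\times S)$, for each $T$.

Apply the implicit function theorem to $s+\phi(s,\omega)=r$. It shows that $u^e$ is a $C^1$ function of $k$ in the uniform norm on compact sets outside
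$$\Gamma_0=\{r=r_0(\omega)\},\qquad r_0=s_0+\phi_*(s_0,\cdot).$$
Differentiating (2.4) gives $\dot w=e^a\dot a\cos s-w_r\dot\phi=e^a\dot v$. So the derivative of $u^e$ at the base point is
$$z_{\dot k}=r^{-d/2}e^{a_*}\dot v\qquad\text{at }r=s+\phi_*(s,\omega).$$
It solves $L_*z_{\dot k}=0$ outside $\Gamma_0$ and is continuous up to $\Gamma_0$. On $\Gamma_0$ we have $z_{\dot k}/u_*=\dot k(s_0)$.

**Lemma 11.** *Every $z\in\mathcal Z$ agrees outside $\Gamma_0$ with $z_{\dot k}$ for some $\dot k\in X_0$.*

*Proof.* In Case I, put $k_t=v_t-\mathcal G\mathcal N_0(v_t)\in X_0$. Then $u^e(k_t,0)=u_*+tz$, and we differentiate at $t=0$.

In Case II, $v_*$ is independent of $\omega$, so the injective map $\dot k\mapsto z_{\dot k}$ commutes with $P_\ell$. Every $\mathcal H_\ell$-valued solution of $\mathcal Lk=0$ belongs to $X$. Indeed, (2.3) and Gronwall's inequality show that its $(a,\phi)$ is bounded, with derivative $O(s^{-2})$. Hence $\dim P_\ell X_0=2\dim\mathcal H_\ell$. This is also the dimension of the space of $\mathcal H_\ell$-valued exterior solutions of $L_*z=0$. So the map is onto that space. ∎

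## 6. Gluing

We use three classical facts.

**(A) Analytic regularity** [Mo, §§5.7–5.8]. Consider uniformly bounded solutions of equations $\Delta u=F(x,u)$, where the functions $F$ are holomorphic and uniformly bounded within a fixed complex distance of the graphs. These solutions extend holomorphically, with uniform bounds, to a fixed complex neighbourhood of each compact subset of the domain. A solution of a linear elliptic Dirichlet problem with analytic coefficients, boundary and data extends analytically across the boundary.

**(R) Runge approximation** [L, Ma]. Let $\mathcal K$ be a compact subset of a domain $\mathcal O$, and suppose that no component of $\mathcal O\setminus\mathcal K$ is relatively compact in $\mathcal O$. Then every solution of $\Delta z+z=0$ near $\mathcal K$ is a uniform limit on $\mathcal K$ of solutions in $\mathcal O$.

**(D) Domain monotonicity.** The Dirichlet eigenvalues of a Schrödinger operator with bounded potential decrease strictly when a smooth bounded domain is replaced by a larger one containing its closure. This follows from the min–max principle and unique continuation.

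### 6.1 The overlap region

The hypersurface $\Gamma_0$ is analytic. On it, $w_*=r^{d/2}u_*$ satisfies $w_*>0$, $\partial_rw_*=0$ and $\partial_r^2w_*<0$. Choose $\theta>0$ so small that $w_*>0$ and $\partial_r^2w_*<0$ on the collar $|r-r_0(\omega)|\le2\theta$. On this collar, (2.1) is analytic near the graph of $u_*$, uniformly in $\varepsilon$.

For small $\theta$, the function
$$b=1-\Big(\frac{r-r_0(\omega)+3\theta}{6\theta}\Big)^2$$
satisfies on the collar
$$b>0,\qquad b_r<0,\qquad b_{rr}+r^{-2}\Delta_Sb+2b\le-\frac1{18\theta^2}+\frac C\theta+2<0. \tag{6.1}$$
Let $D=\{r<r_0(\omega)+\theta\}$ and $\Gamma_1=\partial D$. By (D), we can also choose $\theta$ so that $L_*$ has no Dirichlet kernel in $D$.

For $\psi\in C(\Gamma_1)$ near $\psi_*=u_*|_{\Gamma_1}$ and $\varepsilon$ near $\varepsilon_*$, the implicit function theorem in $C(\overline D)$ gives a solution $u^i(\psi,\varepsilon)$ of (2.1) in $D$ with boundary values $\psi$. It depends on $\psi$ in a $C^1$ way. By interior estimates, this also holds in the $C^3$ norm on $|r-r_0|\le\theta/2$.

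Put $w^i=r^{d/2}u^i$ and $w^e=r^{d/2}u^e$, and define
$$\mathcal T(\psi,\varepsilon)(\omega)=\log\max_{|r-r_0(\omega)|\le\theta/2}w^i(r,\omega).$$
The maximum is attained at a unique nondegenerate point $r^i(\omega)$ near $r_0(\omega)$.

**Lemma 12.** *The map $\mathcal T$ is $C^1$ with values in $Z$, and its derivative is compact.*

*Proof.* By the implicit function theorem for $r^i$, the map $\mathcal T$ is $C^1$ with values in $C(S)$, and
$$D\mathcal T\,\dot\psi=(\dot u^i/u^i)\big(r^i(\omega)\omega\big).$$
Here $\dot u^i$ solves the linearized equation with boundary values $\dot\psi$. Let $\|\dot\psi\|_\infty\le1$. By (A), $u^i$ and $\dot u^i$ have uniformly bounded holomorphic extensions near $\Gamma_0$. By the holomorphic implicit function theorem, so does $r^i$ near $S$. Hence
$$\|P_\ell\mathcal T\|_2+\|P_\ell D\mathcal T\,\dot\psi\|_2\le Ce^{-c\ell},$$
uniformly in $\psi$, $\varepsilon$ and $\dot\psi$. The weights of $Z$ grow subexponentially. So the partial sums of $\sum_\ell P_\ell\mathcal T$ converge uniformly in $Z$, and their derivatives converge uniformly in operator norm. Those derivatives have finite rank. ∎

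Define the $C^1$ map
$$\mathcal F(k,\psi,\varepsilon)=\big(k(s_0)-\mathcal T(\psi,\varepsilon),\ u^e(k,\varepsilon)|_{\Gamma_1}-\psi\big)\in Z\times C(\Gamma_1).$$
It vanishes at the base point $(k_*,\psi_*,\varepsilon_*)$.

**Lemma 13.** *At any zero of $\mathcal F$ near the base point, $u^i=u^e$ on the shell $\max(r^i,r^e)\le r\le r_0+\theta$. The two functions therefore define an entire solution of (2.1).*

*Proof.* The difference $y=w^i-w^e$ vanishes on $\Gamma_1$ and solves $y_{rr}+r^{-2}\Delta_Sy+cy=0$. Here $|c|\le2$, because $s_0$ is large and both solutions are small.

Along each ray, $w^i$ and $w^e$ have critical points at $r^i$ and $r^e$, with the same critical value $e^{k(s_0,\omega)}$. Both decrease to the right of these points. At the inner boundary of the shell there are two cases:

- If $r^e\ge r^i$, then $y\le0$ and $y_r=w^i_r\le0$.
- If $r^i\ge r^e$, then $y\ge0$ and $y_r=-w^e_r\ge0$.

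In both cases $yy_r\ge0$. Since $b_r<0$, it follows that $\partial_r(|y|/b)>0$ at inner boundary points where $y\ne0$. So $|y|/b$ has no positive maximum on the inner boundary. By (6.1) it has no positive interior maximum. Hence $y=0$. ∎

### 6.2 Surjectivity

**Lemma 14.** *At the base point, the derivative $D\mathcal F:X_0\times C(\Gamma_1)\to Z\times C(\Gamma_1)$ has a bounded right inverse.*

*Proof.* By Lemma 12, $D\mathcal F$ is a compact perturbation of
$$(\dot k,\dot\psi)\mapsto\big(\dot k(s_0),\ z_{\dot k}|_{\Gamma_1}-\dot\psi\big).$$
This operator has the bounded right inverse $\mathcal R_0(\zeta_0,\zeta_1)=(\mathcal P\zeta_0,\ z_{\mathcal P\zeta_0}|_{\Gamma_1}-\zeta_1)$. Thus $D\mathcal F\,\mathcal R_0$ is Fredholm, and the range of $D\mathcal F$ is closed and has finite codimension. If the range is also dense, then $D\mathcal F$ is onto. A right inverse is then obtained by treating the range of $D\mathcal F\,\mathcal R_0$ and a finite-dimensional complement separately.

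To prove density, take real-analytic $\zeta_0$ and $\zeta_1$. Such pairs are dense in $Z\times C(\Gamma_1)$. By (6.1), the problem
$$L_*y=0\ \text{ in }\{r_0<r<r_0+\theta\},\qquad y=u_*\zeta_0\ \text{ on }\Gamma_0,\qquad y=\zeta_1\ \text{ on }\Gamma_1$$
is uniquely solvable. By (A), $y$ extends as a solution to a neighbourhood of a slightly larger closed shell $\mathcal K$.

We claim that $y$ is a uniform limit on $\mathcal K$ of functions $z_j\in\mathcal Z$. In Case I, apply (R) with $\mathcal O=\mathbb R^N\setminus\{0\}$, and then truncate the expansion in spherical harmonics. In Case II the shell is round. There we truncate the expansion of $y$ and extend each term by its ordinary differential equation.

By (A), the convergence is uniform on a complex neighbourhood of $\Gamma_0$. Hence $(z_j/u_*)|_{\Gamma_0}\to\zeta_0$ in $Z$. By Lemma 11 we have $z_j=z_{\dot k_j}$ for some $\dot k_j\in X_0$. Then $D\mathcal F(\dot k_j,0)\to(\zeta_0,\zeta_1)$. ∎

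### 6.3 Proof of Theorems 1–3

Let $\mathcal R$ be the right inverse from Lemma 14. For small $n\in\ker D\mathcal F$ and $\varepsilon$ near $\varepsilon_*$, the implicit function theorem gives a continuous function $\xi(n,\varepsilon)$ with $\xi(0,\varepsilon_*)=0$ and
$$\mathcal F\big((k_*,\psi_*)+n+\mathcal R\xi(n,\varepsilon),\ \varepsilon\big)=0,\qquad\xi(n,\varepsilon_*)=o(\|n\|).$$
By Lemmas 13 and 10, each of these zeros gives an entire solution of (2.1) that satisfies (1.2). The bound $|u|\le C(1+r)^{-d/2}$ is uniform, because $v$ stays bounded in $X$ and $u^i$ stays bounded in $C(\overline D)$. Theorem 3 is contained in Lemma 10.

**Theorem 1.** In Case I take $n=0$, and multiply the resulting solution by $\varepsilon$. As $\varepsilon\to0$, we have $v\to v_*$ in $X$ and $u^i\to E_h$ uniformly. This gives convergence of the amplitudes in $C^\infty(S)$ and locally uniform convergence $u_\varepsilon/\varepsilon\to E_h$. Interior $W^{2,q}$ estimates give convergence in $C^1_{\rm loc}$.

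Now let $E$ be any real entire solution of $\Delta E+E=0$. Truncating its expansion in spherical harmonics approximates it in $C^1_{\rm loc}$ by waves $E_g$, where $g$ is a polynomial with $g(-\omega)=\overline{g(\omega)}$. Fix $c>\max|g|$. The density $g+ce^{im\omega_1}$ has the same symmetry and no zeros. Its wave is
$$E_g(x)+c\,E_1(x+me_1),$$
where $E_1$ is the wave with density $1$. This tends to $E_g$ in $C^1_{\rm loc}$ as $m\to\infty$. Replace $e^{im\omega_1}$ by a Taylor polynomial of high degree, apply the first part of the theorem, and take a diagonal sequence. ∎

**Theorem 2.** By Lemma 11, $z=z_{\dot k}$ outside $\Gamma_0$ for some $\dot k$. Since $z$ also solves the linearized equation in $D$, the pair $(\dot k,z|_{\Gamma_1})$ lies in $\ker D\mathcal F$. Take $n=t(\dot k,z|_{\Gamma_1})$ and $\varepsilon=1$. This gives $u_t=U+tz+o(t)$ locally uniformly, and hence in $C^1_{\rm loc}$ by interior estimates.

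Suppose that $u_{t_j}$ is radial about $x_j$, where $0\ne t_j\to0$. We have $U(0)\ne0$, since otherwise $U\equiv0$. The identity $u_{t_j}(2x_j)=u_{t_j}(0)$ and the uniform decay show that $(x_j)$ is bounded. Every limit point is a centre of symmetry of $U$, so $x_j\to0$.

The Hessian of $U$ at $0$ is a nonzero multiple of the identity, since otherwise $U$ would be constant. Hence $\nabla_xu_{t_j}(x_j)=0$ implies $x_j=O(t_j)$. Along a subsequence, $x_j/t_j\to x_\infty$. Dividing $(x-x_j)\wedge\nabla_xu_{t_j}=0$ by $t_j$ and passing to the limit gives
$$x\wedge\nabla_xz=x_\infty\wedge\nabla_xU .$$
The right side contains only harmonics of degree $1$. So $z$ has no component of degree at least $2$. ∎

## 7. Proof of Proposition 4

The hypothesis on $p$ says that $1<\gamma<1+d/2$. Put $\beta=1+d/2-\gamma>0$.

We use a standard fact from short-range scattering theory [H, Ch. XIV]. Let $u\not\equiv0$ be a real solution of $\Delta u+u+Vu=0$, with $V$ real, $|V|\le C(1+r)^{-\gamma}$ and $|u|\le C(1+r)^{-d/2}$. Then there is $g\in L^2(S;\mathbb C)\setminus\{0\}$ such that the mean of $|r^{d/2}u-\operatorname{Re}(e^{ir}g)|^2$ over $\{R<r<2R\}$ tends to $0$ as $R\to\infty$.

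Let $(g_j)$ be dense in $L^2(S;\mathbb C)$. Choose inductively radii $R_j$ and smooth even probability densities $h_j$, concentrated near $\pm e_1$, such that $R_{j+1}>2R_j$ and
$$R_{j-1}^N=o(R_j^\beta),\qquad\sup_{r\le2R_j}|E_{h_j}-\cos x_1|\le\frac1j,\qquad\int_{r>R_{j+1}}r^{-d/2-\gamma}|E_{h_j}|\,dx\le1 .$$
On $D_j=\{R_j<r<2R_j\}$, let $Q$ be the sign of $E_{h_j}\operatorname{Re}(e^{ir}g_j)$. Let $Q=0$ elsewhere.

Suppose that $u\not\equiv0$ solves (1.1) with $|u|\le C(1+r)^{-d/2}$. Test the equation with $\chi(x/R)E_{h_j}$, where $\chi$ is a cutoff function, and let $R\to\infty$. The stationary phase asymptotics of $E_{h_j}$ and its gradient give
$$\Big|\int Qf(u)E_{h_j}\,dx\Big|\le C\|h_j\|_{L^1}=C .$$
The annuli $D_i$ with $i<j$ contribute $O(R_{j-1}^N)$, and those with $i>j$ contribute $O(1)$. Hence
$$\int_{D_j}Qf(u)E_{h_j}\,dx=o(R_j^\beta). \tag{7.1}$$

Pass to a subsequence with $g_j\to g$. Put $w=r^{d/2}u$ and $w_j=\operatorname{Re}(e^{ir}g_j)$. Wherever $ww_j\le0$, we have $|w|\le|w-w_j|$. Since $w$ is bounded, it follows that on $D_j$
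$$r^{d/2+\gamma}Qf(u)E_{h_j}\ge|w|^{p-1}|\cos x_1|-C|w-w_j|-C/j .$$
The mean of $|w-w_j|$ over $D_j$ tends to $0$. The mean of $|w|^{p-1}|\cos x_1|$ stays bounded below. Indeed, $w$ is bounded, the mean of $w^2$ has a positive limit, and $\{|\cos x_1|<c\}$ fills only a proportion $O(c)$ of $D_j$. So the integral in (7.1) is at least $c'R_j^{N-d/2-\gamma}=c'R_j^\beta$ with $c'>0$. This is a contradiction. ∎
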